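\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{\bf Nonlinear quasilocal energy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayward derived a quasilocal dominant energy condition for linear perturbations of a ground state. We obtain two exact conditions for flat ground states bounded by a 2--sphere. The first says that an explicit quasilocal four--momentum is future timelike or zero, and it requires no convexity. The second says that the Hamiltonian itself is minimized by flat spacetime, under a condition on the boundary geometry alone. The Wang--Yau energy is therefore nonnegative for an open class of nonconstant time functions, without any hypothesis on Jang's equation or on the generalized mean curvature.
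\end{abstract}

\section{Introduction}

The energy of a bounded region in general relativity may be taken to be the value of the Hamiltonian which preserves the geometry of its timelike boundary \cite{BY}. Hayward \cite{Hay} asked what the local dominant energy condition implies for this quantity. He found that it cannot decrease, to first order, when a ground state is perturbed, and that the variation of the associated momentum is never spacelike. His argument gives no control over finite perturbations.

Several finite statements are now known for flat ground states. Shi and Tam \cite{ST} and Liu and Yau \cite{LY} treated convex surfaces at rest in a hyperplane. Wang and Yau \cite{WY} allowed the boundary to have a nonconstant time function $\tau$ in Minkowski spacetime. Their theorem has two kinds of hypothesis. One concerns the boundary geometry: the spatial projection, or `shadow', of the surface must be convex. The other concerns the physical state: Jang's equation must be solvable with boundary value $\tau$, and a `generalized mean curvature' computed from the solution must be positive. Chow \cite{Chow} has recently allowed the solution to blow up and has extended the theorem to spin data in all dimensions, but the positivity is still assumed. It can fail for arbitrarily small $\tau$ (Section \ref{S6}). These theorems therefore do not say that flat spacetime has the least energy among the states with a given boundary geometry. Alaee, Khuri and Yau \cite{AKY} treat null observers, under topological restrictions on the interior and on the null sections of the reference surface.

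Our purpose is to find exact conditions which ask nothing of the state beyond the local dominant energy condition and the signs of the null expansions of its boundary. We derive two. Theorem \ref{T1} gives a future timelike (or zero) four--momentum relative to any flat ground state, convex or not. Its components differ from the Hamiltonian by an explicit term of second order. Theorem \ref{T2} removes that term under an explicit condition on the boundary geometry, and so proves positivity of the Wang--Yau energy for every state with such a boundary.

We should say at once that the condition in Theorem \ref{T2} is stronger than convexity of the shadow. The theorem thus covers cases which Refs.~\cite{WY,Chow} do not, but it does not contain their results.

We begin with the Hamiltonian, and with an inequality which carries all the information we shall use about the interior.

\section{\label{S2}The Hamiltonian and a boundary inequality}

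Let $\Sigma$ be a smooth, compact, connected, orientable initial data set, with future unit normal $u$ and extrinsic curvature $K_{ab}=\nabla_au_b$. Its boundary consists of a 2--sphere $S$ with metric $\sigma$ and, possibly, some inner components. Let $n$ be the unit normal pointing out of $\Sigma$, let $k$ and $\ell$ be the surface divergences of $n$ and $u$, and put
\[
\theta_\pm=k\pm\ell,\qquad \alpha_A=u\cdot\nabla_An .
\]
We call these data a \emph{state} if
\begin{itemize}
\item[(i)] the dominant energy condition holds on $\Sigma$;
\item[(ii)] $\theta_+>0$ and $\theta_->0$ on $S$;
\item[(iii)] on each inner component, $\theta_+\ge0$ throughout or $\theta_-\ge0$ throughout.
\end{itemize}
Condition (ii) says that the mean curvature vector is spacelike and points the usual way. Condition (iii) admits black and white holes. A boost $n\pm u\to e^{\pm\varphi}(n\pm u)$ of the normal frame sends $\theta_\pm\to e^{\pm\varphi}\theta_\pm$ and $\alpha\to\alpha-d\varphi$.

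A \emph{ground state} is a state with no inner boundary which lies in Minkowski spacetime and has the same $(S,\sigma)$. Its quantities carry the label $0$. Let $X$ be its position vector, $T$ a constant vector, and $\tau=-T\cdot X$. From now on $\nabla$ and $\Delta$ refer to $\sigma$. Along $S$,
\begin{equation}
T=\tfrac12t_+(u_0+n_0)+\tfrac12t_-(u_0-n_0)+V,\qquad V=-\nabla\tau .
\end{equation}
Since $T$ has zero surface divergence,
\begin{equation}
t_+\theta^0_+-t_-\theta^0_-=2\Delta\tau .\label{div}
\end{equation}

Suppose $T$ is unit and future timelike, and let the timelike boundary have the geometry swept out by translating $S$ along $T$. In the frame adapted to this boundary,
\begin{equation}
t_\pm=N=(1+|\nabla\tau|^2)^{1/2},\qquad \ell=\Delta\tau/N .\label{frame}
\end{equation}
Every state has exactly one normal frame with this value of $\ell$. In that frame its Hamiltonian is the surface term \cite{BY,Hay}
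\begin{equation}
H=-\frac1{8\pi}\int_S\big(Nk+\alpha(V)\big)\,dA .\label{ham}
\end{equation}
The difference $H-H_0$ is the Wang--Yau energy.

Now write $\sigma=\lambda^2|dz|^2$ and $\partial=\partial/\partial z$. Integrals with no measure shown are over $S$ with respect to $d\re z\;d\operatorname{Im}z$. Boost to a frame in which $\operatorname{div}\alpha=0$, which is unique up to a constant boost, and define in that frame
\begin{equation}
p=\tfrac14\lambda\theta_+,\qquad q=\tfrac14\lambda\theta_- .
\end{equation}
We claim that every state satisfies
\begin{equation}
\int p\,|\xi|^2\le\int\frac{|\db\xi|^2}{q}\label{basic}
\end{equation}
for all fields $\xi$ which transform as coefficients of $(dz)^{1/2}$. This is a version, with two weights, of an inequality of Hijazi, Montiel and Raulot \cite{HM,HMR}. The method is Witten's \cite{Wit}, with the boundary conditions of Ref.~\cite{GHHP}.

Let $\psi$ be a two--component spinor on $\Sigma$, let $\gamma^a$ be the Pauli matrices, and let ${\cal D}_a$ be the spin connection of $\Sigma$ plus $\frac12K_{ab}\gamma^b$. When $\gamma^a{\cal D}_a\psi=0$, Witten's identity and (i) give
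\begin{equation}
\int_\Sigma|{\cal D}\psi|^2\le\oint_{\partial\Sigma}\Big\langle\big[D_S-\tfrac12(k+\ell\gamma_n+\alpha_A\gamma^A)\big]\psi,\psi\Big\rangle dA,\label{witten}
\end{equation}
where $D_S$ is the Dirac operator of the boundary. Let $\psi_\pm$ be the parts of $\psi$ with $\gamma_n=\pm1$. Both $D_S$ and $\gamma^A$ interchange these parts.

Prescribe $\psi_+$ on $S$. On an inner component set $\psi_+=0$ if $\theta_-\ge0$, and $\psi_-=0$ otherwise, so that its contribution to (\ref{witten}) is nonpositive. These conditions are elliptic \cite{BB}. If $\psi_+=0$ on $S$, then (\ref{witten}) forces $\psi_-=0$ on $S$ and ${\cal D}\psi=0$, so $\psi=0$. The adjoint problem has $K\to-K$ and $\psi_+\leftrightarrow\psi_-$, and has no kernel for the same reason. Hence a smooth solution exists for every smooth $\psi_+$.

On the sphere, $\alpha=d\varphi+*d\varphi'$. For a real function $x$,
\[
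e^{x\gamma_n}D_Se^{x\gamma_n}=D_S+\gamma^A\partial_Ax,\qquad
e^{-ix}D_Se^{ix}=D_S-i\gamma_n\gamma^A\partial_Ax ,
\]
and $i\gamma_n$ turns the $\gamma^A$ through a right angle. The substitution $\psi=\exp\frac12(\varphi\gamma_n\pm i\varphi')\,\psi'$, with the sign set by the orientation, therefore removes $\alpha$ from (\ref{witten}) and boosts $\theta_\pm$ to the divergence--free frame. Put $\xi=\lambda^{1/2}\psi'_+$ and $\eta=\lambda^{1/2}\psi'_-$. The contribution of $S$ becomes
\[
2\int\big(2\re(\bar\eta\,\db\xi)-p|\xi|^2-q|\eta|^2\big),
\]
and completing the square in $\eta$ gives (\ref{basic}).

If equality holds in (\ref{basic}) for two independent $\xi$, then ${\cal D}$ has two independent parallel sections. There is then no inner boundary, and the curvature of ${\cal D}$ vanishes. The latter says that the Gauss and Codazzi equations of Minkowski spacetime hold on $\Sigma$. We call such a state \emph{flat}.

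On the sphere $\db$ is invertible on the fields $\xi$. Thus (\ref{basic}) says that the compact operator
\[
M=p^{1/2}\,\db^{-1}q^{1/2}
\]
has norm at most one on $L^2$. Let ${\cal C}$ be the set of all bounded nonnegative pairs $(p,q)$ with this property. It depends only on the conformal structure of $S$. The fixed vectors of $M^*M$ are the fields $q^{1/2}\eta$ for which
\begin{equation}
\db\xi=q\eta,\qquad \partial\eta=-p\xi ,\label{dirac}
\end{equation}
and then $M(q^{1/2}\eta)=p^{1/2}\xi$. (Equations (\ref{dirac}) are familiar from the Weierstrass representation of surfaces \cite{Kon}.)

Equivalently, $(p,q)\in{\cal C}$ when
\begin{equation}
\Big|\int p\,\phi\;\db^{-1}(q\phi')\Big|^2\le\int p|\phi|^2\int q|\phi'|^2\label{bilin}
\end{equation}
for all smooth $\phi,\phi'$. Since $\db^{-1}$ is compact, bounded weak limits of pairs in ${\cal C}$ lie in ${\cal C}$. Decreasing $p$ or $q$ also preserves ${\cal C}$.

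Finally, let $\lambda_1^2|dz|^2$ be any unit round metric conformal to $\sigma$. In a stereographic coordinate, $\lambda_1=2/(1+|z|^2)$ and $\db^{-1}$ has kernel $1/\pi(z-z')$. Add the integrals on the left of (\ref{bilin}) for $(\phi,\phi')=\frac12\lambda_1(z,1)$ and $\frac12\lambda_1(-1,z)$. The kernel cancels, leaving $(4\pi)^{-1}\int\lambda_1p\int\lambda_1q$. By (\ref{bilin}) and Cauchy--Schwarz this is at most $\frac12(\int\lambda_1p\int\lambda_1q)^{1/2}$. Hence
\begin{equation}
\int\lambda_1p\int\lambda_1q\le(2\pi)^2\qquad\text{on }{\cal C}.\label{mass}
\end{equation}

\section{\label{S3}The quasilocal dominant energy condition}

Given a state and a ground state, define a Minkowski vector $P$ by
\begin{equation}
-P\cdot T=\frac1{8\pi}\int_S\Big[\frac12\sum_\pm t_\pm\theta^0_\pm\log\frac{\theta^0_\pm}{\theta_\pm}-(\alpha-\alpha_0)(V)\Big]dA .\label{P}
\end{equation}
The right side is linear in $T$. By (\ref{div}) and an integration by parts, it is unchanged by a boost of either normal frame.

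\begin{theorem}\label{T1}
For every state and every ground state, $P$ is future timelike or zero. If $P=0$, the state is flat.
\end{theorem}

To prove this, use divergence--free frames. The last term of (\ref{P}) then integrates to zero, because $V$ is a gradient. Every future null $T$ is the current of a constant spinor of the ground state. That spinor gives a solution of (\ref{dirac}) for $(p_0,q_0)$, with
\[
|\xi|^2=\tfrac12\lambda t_+,\qquad |\eta|^2=\tfrac12\lambda t_- .
\]
Scale it so that $\int p_0|\xi|^2=\int q_0|\eta|^2=1$. Put $\mu_\pm=\log(\theta_\pm/\theta^0_\pm)$ and, as in Stein's interpolation theorem \cite{Stein}, consider
\[
\Phi(\zeta)=\big\langle e^{\zeta\mu_+/2}M_0\,e^{\zeta\mu_-/2}\,q_0^{1/2}\eta,\;p_0^{1/2}\xi\big\rangle_{L^2}.
\]
This function is holomorphic and bounded on $0\le\re\zeta\le1$. On $\re\zeta=0$ the operator is $M_0$, and on $\re\zeta=1$ it is $M$, up to unitary factors. Both have norm at most one, so $|\Phi|\le1$ on the strip. As $\Phi(0)=1$,
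\[
0\ge\Phi'(0)=\frac12\int\big(\mu_+p_0|\xi|^2+\mu_-q_0|\eta|^2\big)=\pi\,P\cdot T .
\]

Suppose equality holds for one null $T$. Hopf's boundary lemma gives $\Phi\equiv1$. Then $e^{\zeta\mu_-/2}q_0^{1/2}\eta$ is a fixed vector of $M_0^*M_0$ for every imaginary $\zeta$. These vectors form a finite dimensional space, so some nonzero polynomial in $\mu_-$ annihilates $\eta$. But $\eta$ vanishes on no open set, since by (\ref{dirac}) the whole constant spinor would vanish there. Hence $\mu_-$ is constant, and so likewise is $\mu_+$. From $\Phi'(0)=0$ we get $\mu_++\mu_-=0$. It follows that $P=0$ and $M=M_0$. The two constant spinors now give equality in (\ref{basic}), so the state is flat. This proves the theorem.

In the frames (\ref{frame}), a comparison of (\ref{ham}) with (\ref{P}) gives
\begin{equation}
H-H_0=-P\cdot T-\frac1{16\pi}\int_SN\sum_\pm\Big(\theta_\pm-\theta^0_\pm-\theta^0_\pm\log\frac{\theta_\pm}{\theta^0_\pm}\Big)dA .\label{remainder}
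\end{equation}
The integrand is nonnegative and of second order in $\theta_\pm-\theta^0_\pm$. Theorem \ref{T1} is thus an exact form of Hayward's condition $\delta H\ge0$ for flat ground states.

\section{\label{S4}The minimum of the Hamiltonian}

Let $T$ be unit and future timelike. The shadow $\hat S$ is the projection of $X(S)$ onto $T^\perp={\mathbb R}^3$. It has metric $\hat\sigma=\sigma+d\tau^2$ and Gauss curvature $\hat\kappa$. We impose the following condition on the boundary geometry.
\begin{itemize}
\item[(F)] $\hat S$ is the first leaf of a smooth foliation $\hat S_s$, $s\ge0$, of its exterior by closed surfaces with $\hat\kappa>0$, which are concentric round spheres for large $s$. Extend $\tau$ to be constant along the orthogonal trajectories, and on each leaf form $\sigma=\hat\sigma-d\tau^2$ and the functions (\ref{frame}). Then $|\ell|<2N\hat\kappa^{1/2}$ on every leaf.
\end{itemize}

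\begin{theorem}\label{T2}
If {\rm(F)} holds, every state satisfies $H\ge H_0$. Equality implies that the state is flat.
\end{theorem}

The plan is to maximize $-H$ over ${\cal C}$ on each leaf, and to show that the maximum grows at least as fast as $-H_0$. On a large sphere it is controlled by (\ref{mass}). The monotonicity is modelled on that of Shi and Tam \cite{ST}, and the treatment of the maximizer on extremal eigenvalue problems \cite{Nad,KMP}.

Let $\Pi$ be the second fundamental form of a leaf and $U>0$ its normal speed. A dot denotes the derivative along the trajectories, so that $\dot\sigma=2U\Pi$ and $\dot\tau=0$. With $\kappa$ the Gauss curvature of $\sigma$, we have \cite{WY}
\begin{equation}
k_0=\operatorname{tr}_\sigma\Pi,\qquad G\equiv{\det}_\sigma\Pi=N^2\hat\kappa=\kappa+\frac{\det\nabla^2\tau}{N^2}.
\end{equation}
Also $-8\pi H_0=\Lambda(0)$, where $\Lambda(s)$ is the total mean curvature of $\hat S_s$ \cite{WY}, and
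\begin{equation}
\frac{d\Lambda}{ds}=2\int_{\hat S_s}U\hat\kappa\,d\hat A=2\int\frac{\lambda^2UG}N .\label{Lambda}
\end{equation}
The inequality in (F) reads $\ell^2<4G$. Since $4\det\nabla^2\tau\le(\Delta\tau)^2$, it implies $\kappa>0$.

By uniformization with parameters \cite{ES}, we identify the leaves with $S$ so that all the metrics $\sigma$ have one conformal structure. Then ${\cal C}$ does not depend on $s$. Put
\[
L=\lambda N,\qquad v_0=-2\partial\tau,\qquad j=\db v_0=-\tfrac12\lambda^2N\ell .
\]
Boosting from the divergence--free frame, we find
\begin{equation}
-4\pi H=F(p,q)\equiv\int\min_\varphi\big[L(pe^\varphi+qe^{-\varphi})+j\varphi\big],\label{F}
\end{equation}
the minimum being attained at the frame (\ref{frame}). We shall show that $F\le\Lambda(0)/2$ at $s=0$ for any smooth positive pair in ${\cal C}$. Fix such a pair, a large $s_1$, and a round metric $\lambda_1$.

\subsection*{A regularized problem}

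Put $k_*=(\ell^2+c_*^2)^{1/2}$. Take the constant $c_*>0$ so small that $k_*^2<4G$ for $0\le s\le s_1$, and that $k_*<k$ at $s=0$ for the given pair. Define
\[
m_*=\tfrac12\lambda^2Nk_*,\qquad m_0=\tfrac12\lambda^2Nk_0 ,
\]
so that $|j|<m_*<m_0$. Choose a positive area density $\varpi$ with $\dot\varpi=0$.

We shall rescale the lapse by a factor $e^\nu$. It is convenient to trade $\nu$ for a variable $y$, defined by $\nu=0$ at $y=0$ and
\[
1/\nu_y=1+|\nabla\tau|^2b_*(y).
\]
Here $b_*\ge0$ is smooth, equal to $e^{-2y}$ for $y\ge0$, and zero for $y\le-1$. Then $\nu-y$ is bounded with all its derivatives, $\nu_y$ is bounded away from zero, and
\begin{equation}
N^2e^{2\nu}=e^{2y}+|\nabla\tau|^2\qquad(y\ge0).\label{ynu}
\end{equation}
For small $\epsilon>0$ set
\begin{gather}
\omega=\epsilon+e^{y/\epsilon},\qquad m=m_*+\varpi/\omega,\qquad g(\nu)=\int_0^\nu m\,d\nu',\nonumber\\
f(p,q)=\min_{\nu,\varphi}\big[Le^\nu(pe^\varphi+qe^{-\varphi})+j\varphi-g(\nu)\big].\label{f}
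\end{gather}
For $p,q>0$ the bracket is strictly convex and coercive in $(\nu,\varphi)$. Hence $f$ is smooth, and it is concave in $(p,q)$. At the minimum, with $Z_\pm=Le^{\nu\pm\varphi}$ and $Z=Z_+Z_-$,
\begin{equation}
f_p=Z_+,\quad f_q=Z_-,\quad pZ_+=\tfrac12(m-j),\quad qZ_-=\tfrac12(m+j).\label{EL}
\end{equation}
The last two quantities lie between positive bounds, of which only the upper depends on $\epsilon$. For small $\delta>0$, define
\[
\Gamma(s)=\sup_{\cal C}\int\big[f-\delta\lambda_1(p+q)\big].
\]
Below, $C$ and $c$ are positive constants independent of $\epsilon$, $\delta$ and $s$. A term $o(1)$ tends to zero with $\delta$ at fixed $\epsilon$, uniformly in $s$. Sizes of densities are measured with $\sigma$.

\subsection*{The maximizer}

By (\ref{EL}), the integrand of $\Gamma$ decreases with $p$ once $p$ exceeds a bound depending on $\epsilon$ and $\delta$, and similarly for $q$. We may therefore truncate a maximizing sequence. Concavity and weak closedness then give a bounded maximizer.

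On bounded sets, (\ref{EL}) bounds $f$ above by a constant plus $c\log(pq/\lambda_1^2)$. Thus $\log(p/\lambda_1)$ and $\log(q/\lambda_1)$ are integrable at the maximizers, uniformly in $s$. Since $|\partial_sf|$ is bounded by a multiple of one plus the moduli of these logarithms, $\Gamma$ is Lipschitz.

Perturb the maximizer to $(pe^{t\mu_+},qe^{t\mu_-})$, with $\mu_\pm$ bounded. Suppose that
\[
\int\big(\mu_+p|\xi|^2+\mu_-q|\eta|^2\big)<0
\]
for all nonzero solutions of (\ref{dirac}). First order perturbation theory for $M^*M$ shows that the pair stays in ${\cal C}$ for small $t>0$, so the first variation of the functional is nonpositive. Now the pairs $(p|\xi|^2,q|\eta|^2)$ generate a finite dimensional convex cone with compact base (or the zero cone). By the separation theorem, the gradient of the functional lies in this cone. In other words, (\ref{dirac}) has a solution with values in some ${\mathbb C}^r$ for which
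\begin{equation}
Z_+=|\xi|^2+\delta\lambda_1,\qquad Z_-=|\eta|^2+\delta\lambda_1 .\label{mult}
\end{equation}
Equations (\ref{EL}) and (\ref{mult}) express $p$ and $q$ as smooth positive functions of position, $|\xi|^2$ and $|\eta|^2$. Elliptic regularity for (\ref{dirac}) then shows that everything is smooth.

Let $v=\langle\xi,\eta\rangle$, the product being linear in its first argument. Then
\begin{equation}
\db v=q|\eta|^2-p|\xi|^2=j+\delta\lambda_1(p-q).\label{dv}
\end{equation}
Integrating and using (\ref{mass}), we get
\begin{equation}
\int\lambda_1p=\int\lambda_1q\le2\pi .\label{mass2}
\end{equation}
Since also $\delta\lambda_1p\le pZ_+$ and $\delta\lambda_1q\le qZ_-$ are bounded at fixed $\epsilon$, both tend to zero in every $L^r$ with $r<\infty$. The sphere has no holomorphic one--forms, so $v\to v_0$ uniformly and in $W^{1,2}$. Thus
\[
e\equiv|v-v_0|+|\nabla(v-v_0)|+\delta(p+q)
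\]
is $o(1)$ in $L^2$.

Next, (\ref{EL}) gives $2(pqZ)^{1/2}\ge m-m_*$, so (\ref{mass2}) yields $\int\lambda^2e^{-\nu}/\omega\le C$. Where $y\le-\epsilon^{1/2}$ we have $\omega\le2\epsilon$ and $|y|\le Ce^{-\nu}$. Writing $y_\pm=\max(\pm y,0)$, we conclude that
\begin{equation}
\int\frac{\lambda^2}\omega\le C,\qquad\int\lambda^2y_-\le C\epsilon^{1/2}.\label{ysmall}
\end{equation}
The lower bounds on $pZ_+$ and $qZ_-$ also give
\begin{equation}
|\varphi|\le C(1+y_+)+\log\big(1+(p+q)/\lambda_1\big).\label{phi}
\end{equation}

\subsection*{Gauss and Codazzi relations}

Let $Q=\langle\partial\xi,\eta\rangle-\langle\xi,\db\eta\rangle$, which is a quadratic differential. From (\ref{dirac}), and then (\ref{EL}) and (\ref{mult}),
\begin{align}
\db Q&=|\xi|^2\partial p-p\,\partial|\xi|^2+|\eta|^2\partial q-q\,\partial|\eta|^2\nonumber\\
&=\partial m-m\,\partial\log Z+2j\,\partial\varphi-\delta\lambda_1^2\,\partial\big((p+q)/\lambda_1\big).\label{codazzi}
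\end{align}

For any nowhere vanishing vector function $\Psi$, with $\perp$ denoting the part orthogonal to $\Psi$,
\begin{equation}
\partial\db\log|\Psi|^2=\frac{|(\partial\Psi)^\perp|^2-|(\db\Psi)^\perp|^2}{|\Psi|^2}+2\re\partial\frac{\langle\db\Psi,\Psi\rangle}{|\Psi|^2}.\label{boch}
\end{equation}
Let $\xi_1=\sqrt2\,(1,\bar z)/(1+|z|^2)$ in the stereographic coordinate. It satisfies $|\xi_1|^2=\lambda_1$, $\langle\db\xi_1,\xi_1\rangle=0$ and $|\db\xi_1|^2=\lambda_1^3/4$. Set
\[
\Psi_+=(\xi,\delta^{1/2}\xi_1,0),\qquad\Psi_-=(\eta,0,\delta^{1/2}\bar\xi_1),\qquad\chi=1-|v|^2/Z .
\]
Then $|\Psi_\pm|^2=Z_\pm$, $\langle\Psi_+,\Psi_-\rangle=v$ and $0<\chi\le1$. Moreover,
\[
\langle\db\Psi_+,\Psi_+\rangle=q\bar v,\qquad
\frac{|(\db\Psi_+)^\perp|^2}{Z_+}\le\frac{\chi(m+j)^2}{4Z}+Ce .
\]
Similarly $\langle\partial\Psi_-,\Psi_-\rangle=-pv$, and $(\partial\Psi_-)^\perp$ obeys the same bound with $m-j$ in place of $m+j$.

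Define $\varsigma_+=\langle(\partial\Psi_+)^\perp,\Psi_-\rangle$ and $\varsigma_-=\langle\Psi_+,(\db\Psi_-)^\perp\rangle$. Their sum and difference are
\begin{align*}
a&=\varsigma_++\varsigma_-=\partial v-v\,\partial\log Z+jv^2/Z,\\
b&=\varsigma_+-\varsigma_-=Q-2v\,\partial\varphi+mv^2/Z .
\end{align*}
By Cauchy--Schwarz, $|(\partial\Psi_+)^\perp|^2/Z_+\ge|\varsigma_+|^2/\chi Z$, and likewise for $\varsigma_-$. Add (\ref{boch}) for $\Psi_+$ to its conjugate version ($\partial\leftrightarrow\db$) for $\Psi_-$. The result is
\begin{equation}
\frac{\chi m^2}{2Z}-\frac{|b|^2}{2\chi Z}\ge{\cal K}-Ce,\label{gauss}
\end{equation}
where
\[
{\cal K}=-\partial\db\log Z+\frac{|a|^2}{2\chi Z}+2\re\partial\Big(\frac{j\bar v}Z\Big)-\frac{\chi j^2}{2Z}.
\]

We need the value of ${\cal K}$ when $v=v_0$ and $y$ is a nonnegative constant. By (\ref{ynu}), $Z=e^{2y}\lambda^2+|v_0|^2$. At a point where $\lambda=1$ and $\partial\lambda=0$,
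\begin{gather*}
\partial Z=\bar v_0\partial v_0+jv_0,\qquad a=\chi\,\partial v_0,\qquad\det\nabla^2\tau=j^2-|\partial v_0|^2,\\
\partial\db Z=-\tfrac12e^{2y}\kappa+|\partial v_0|^2+j^2+2\re(\bar v_0\partial j).
\end{gather*}
Substitution gives ${\cal K}=\frac12\chi(\kappa+Z^{-1}\det\nabla^2\tau)$ there. In invariant form,
\begin{equation}
e^{2\nu}{\cal K}=\tfrac12\lambda^2\chi\big[G+(e^{2\nu}-1)\kappa\big].\label{frozen}
\end{equation}

\subsection*{Growth of the maximum}

Since ${\cal C}$ is fixed, the lower right derivative of $\Gamma$ is at least
\[
{\cal R}=\int\partial_sf=\int\big(m\,\partial_s\log L+\varphi\,\partial_sj-\partial_sg\big),
\]
evaluated at a maximizer. The dot is $\partial_s$ plus the Lie derivative along a vector field $2\re(\zeta\partial)$. Because $\partial_s\sigma$ is conformal to $\sigma$,
\[
\beta\equiv\db\zeta=2U\Pi_{\bar z\bar z}/\lambda^2,\qquad|\beta|^2=U^2(\tfrac14k_0^2-G).
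\]
Here $L$ is a half--density and $g$ a density, and $g$ is differentiated at fixed $\nu$. The Lie derivative terms in $m\,\partial_s\log L-\partial_sg$ therefore integrate to
\[
\re\int\zeta(\partial m-m\,\partial\log Z)=-\re\int(\beta Q+2\zeta j\,\partial\varphi)+O(\delta),
\]
by (\ref{codazzi}) and (\ref{mass2}). From $\dot\tau=0$ we have $\partial_s\tau=\re(\zeta v_0)$, whence
\[
\int\varphi\,\partial_sj=2\re\int(\beta v_0+\zeta j)\,\partial\varphi .
\]
Adding these and expressing $Q$ through $b$, we obtain
\begin{equation}
{\cal R}=\int\Big[m\Big(\frac{\dot L}L+\frac{\re\beta v^2}Z\Big)-\re\beta b-\dot g\Big]+2\re\int\varphi\,\partial\big(\beta(v-v_0)\big)+O(\delta).\label{R}
\end{equation}

Introduce the weights
\[
w=\omega\,(m_0-m_*)/\varpi,\qquad W=UNe^{2\nu}w,\qquad\|W\|=\int\lambda^2W .
\]
Thus $m=m_*+(m_0-m_*)/w$. Note that $y_+\le C\epsilon W$. By (\ref{phi}) and (\ref{mass2}), the second integral in (\ref{R}) is $o(1)(1+\|W\|)$.

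To estimate $\dot g$, recall that $\dot\varpi=0$, and that $|\dot y|\le C|y|$ at fixed $\nu$. Hence
\[
|\dot g|\le C|y|+C\Big|\int_0^y|y'|\,\frac{\omega_y}{\omega^2}\,dy'\Big|\le C|y|+C\epsilon^{1/2}(1+1/\omega),
\]
as one sees by splitting the integral at $|y'|=\epsilon^{1/2}$.

Let $Y$ be the real vector field with $Y_z=v/2$, so that $Y\to V$ uniformly. From $\dot\sigma=2U\Pi$ we get $\dot L/L=\frac12Uk_0-U\Pi(V,V)/N^2$, and therefore
\[
\frac{\dot L}L+\frac{\re\beta v^2}Z=\tfrac12Uk_0\chi+\frac U{N^2}\big[e^{-2\nu}\Pi(Y,Y)-\Pi(V,V)\big].
\]
Since $\Pi>0$, the last term, multiplied by $m$, is at least $-Cy_+-o(1)$. With (\ref{ysmall}), these estimates give
\begin{equation}
{\cal R}\ge\int I-\big(C\epsilon^{1/2}+o(1)\big)(1+\|W\|),\qquad I=\tfrac12mUk_0\chi-\re\beta b .\label{R2}
\end{equation}

Now use $\re\beta b\le W|b|^2/2\chi Z+\chi Z|\beta|^2/2W$, followed by (\ref{gauss}):
\begin{align}
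I&\ge W({\cal K}-Ce)+\chi\Big[\frac{mUk_0}2-\frac{Wm^2}{2Z}-\frac{Z|\beta|^2}{2W}\Big]\nonumber\\
&=W({\cal K}-Ce)+\tfrac12\lambda^2NU\chi\Big[\frac Gw-\frac{k_*^2(w-1)^2}{4w}\Big].\label{I}
\end{align}

It remains to bound $\int W{\cal K}$ from below. In ${\cal K}$, replace $|a|^2/2\chi Z$ by the smaller quantity
\[
\re(a\bar a_1)-\tfrac12\chi Z|a_1|^2,\qquad a_1=\frac{\nabla_zv_0}{L^2e^{2\nu_+}},\qquad\nu_+=\max(\nu,0).
\]
This changes nothing in the case which led to (\ref{frozen}). Since $|v|\le C$ and $|v|^2\le Z$, the new expression has the form
\[
-2\re\partial(\nu_y\db y)+O\big((1+e^{-\nu})|\partial y|\big)+{\cal K}',
\]
where ${\cal K}'$ contains no derivatives of $y$.

Multiply by $W$ and integrate the first term by parts. The first two terms then contribute at least
\[
\int\big[2W_y\nu_y|\partial y|^2-CW(1+e^{-\nu})|\partial y|\big]\ge\int\big[W_y\nu_y|\partial y|^2-C\lambda^2(W+\omega)W/W_y\big].
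\]
We have $W_y/W=2\nu_y+\omega_y/\omega$. This is at least $1/2\epsilon$ where $\omega\ge2\epsilon$. Elsewhere it is at least $c$, while $W+\omega\le C\epsilon$. So the negative term contributes no more than $C\epsilon(1+\|W\|)$.

For ${\cal K}'$ there are three ranges.
\begin{itemize}
\item For $y\ge0$, it differs by $O(e)$ from the value given by (\ref{frozen}).
\item For $-1\le y\le0$, it differs by $O(e+|y|)$ from that value at $y=0$, and $\omega|y|\le2\epsilon$.
\item For $y\le-1$, we have $|W{\cal K}'|\le C\omega(1+e)$ and $\omega\le2\epsilon$.
\end{itemize}
In every range,
\[
W{\cal K}'\ge\tfrac12\lambda^2NU\chi w\big[G+(e^{2\nu_+}-1)\kappa\big]-C\epsilon-Ce(1+W).
\]
Inserting this in (\ref{I}) yields
\begin{equation}
\int I\ge\int J+c\int W_y|\partial y|^2-C\epsilon(1+\|W\|)-C\int\lambda^2e(1+W),\label{I2}
\end{equation}
where
\[
J=\tfrac12\lambda^2NU\chi\Big[2G+\big(G-\tfrac14k_*^2\big)\frac{(w-1)^2}w+(e^{2\nu_+}-1)\kappa w\Big].
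\]
Here (F) is decisive, for it makes all three terms of $J$ nonnegative.

We have $\chi\ge N^{-2}-Cy_--o(1)$. By (\ref{Lambda}) and (\ref{ysmall}), the first term of $J$ alone gives
\[
\int J\ge\tfrac12\,d\Lambda/ds-C\epsilon^{1/2}-o(1).
\]
Also $J\ge c\lambda^2W$ where $y\ge0$, and $W\le C$ elsewhere, so $\|W\|\le C(1+\int J)$. Finally, $W_y\le CW/\epsilon$, and the Sobolev inequality for $W^{1/2}$ gives
\[
\int\lambda^2eW\le\|e\|_{L^2}\|W\|_{L^2}\le o(1)\Big(\|W\|+\int W_y|\partial y|^2\Big).
\]
The errors in (\ref{R2}) and (\ref{I2}) can therefore be absorbed, and
\begin{equation}
{\cal R}\ge\tfrac12\,d\Lambda/ds-C\epsilon^{1/2}-o(1).\label{growth}
\end{equation}

\subsection*{The two ends}

At $s=0$, insert the given pair in (\ref{f}) and minimize first over $\varphi$. Apart from $g$, the result is a convex function of $\nu$ whose slope at $\nu=0$ is $m_1=\frac12\lambda^2Nk>m_*$. So $f$ is at least the integrand of (\ref{F}) plus $\min_\nu(m_1\nu-g)$. This minimum occurs at $\omega=\varpi/(m_1-m_*)$, where $|y|\le C\epsilon$, and it is at least $-C\epsilon$. Hence
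\[
\Gamma(0)\ge F-C\epsilon-C\delta .
\]
At $s=s_1$, taking $\nu=\varphi=0$ in (\ref{f}) and using (\ref{mass2}) gives $\Gamma(s_1)\le4\pi\max(L/\lambda_1)$. Integrate (\ref{growth}), and let $\delta\to0$ and then $\epsilon\to0$. We obtain
\[
2F\le\Lambda(0)+\big[8\pi\max(L/\lambda_1)-\Lambda\big]_{s=s_1}.
\]

If the last leaf is a sphere of radius $r$, then $\Lambda=8\pi r$ and $\sigma=r^2(d\Omega^2-r^{-2}d\tau^2)$, with $\tau$ a function on the unit sphere independent of $r$. Uniformization is smooth in the parameter $r^{-2}$, so $\lambda_1$ can be chosen with $L/\lambda_1=r+O(1/r)$. Letting $r\to\infty$ gives $2F\le\Lambda(0)$, which is $H\ge H_0$.

If equality holds, the state maximizes $F$ among the smooth positive pairs in ${\cal C}$. The separation argument applies with smooth $\mu_\pm$, and gives (\ref{mult}) and (\ref{dv}) with $\nu=\delta=0$. Hence $v=v_0$ and
\[
|\xi|^2|\eta|^2-|v|^2=L^2-|v_0|^2=\lambda^2>0 .
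\]
So (\ref{dirac}) has at least two independent solutions. Each gives equality in (\ref{basic}), and the state is flat. This proves Theorem \ref{T2}.

\section{\label{S5}Discussion}

We add four remarks on the scope of these results.

First, (F) does not involve the state. Once it has been checked for a boundary geometry, Theorem \ref{T2} holds however large the momentum density $\alpha$ may be. For constant $\tau$, (F) holds on every shadow with $\hat\kappa>0$, and we recover the inequalities of Refs.~\cite{ST,LY} in three dimensions. The proof solves no Jang equation, builds no asymptotically flat extension of the state, and does not invoke the positive mass theorem. It thus bears on Schoen's request for a quasilocal proof, whose status is reviewed in Ref.~\cite{MY}.

Second, wherever $H\ge H_0$ is known, it implies $-P\cdot T\ge0$ for that $T$, by (\ref{remainder}). What Theorem \ref{T1} adds is that no convexity is needed and that all observers are covered by a single vector. For time--symmetric data it gives
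\[
\int_S k_0\log(k_0/k)\,dA\ge0
\]
for any mean convex Euclidean reference sphere. The closest earlier inequality, due to Hijazi and Montiel \cite{HM}, has $\sinh\log(k_0/k)$ in place of the logarithm. Positive quasilocal quantities of other kinds have been built from spinors in Refs.~\cite{DM,Lott}. These require the solution of a spinor equation for the physical data, whereas (\ref{P}) is an explicit integral.

Third, (\ref{F}) holds for any metric on the sphere, any $\tau$ and any lapse $N>0$, with $\ell=\Delta\tau/N$, whether or not there is a ground state. Taking $\varphi$ constant and using (\ref{mass}) gives
\[
H\ge-\max\,(N\lambda/\lambda_1).
\]
This bound is attained by a round ball at rest. It includes the momentum term, unlike the recent bounds on total mean curvature in Refs.~\cite{Bar,FHH,Rau,Chow2}, which on the other hand hold in more general dimension and topology. There is no conflict with Hayward's unbounded example, whose inner wall violates (iii).

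Fourth, our results concern spherical boundaries, flat ground states and translations. They say nothing about angular momentum. We do not know whether convexity of the shadow would suffice in place of (F).

\section{\label{S6}Examples}

Condition (F) is easy to test. In terms of the leaves, its inequality reads
\begin{equation}
\Big|\hat\Delta\tau+\frac{\hat\nabla^2\tau(\hat\nabla\tau,\hat\nabla\tau)}{1-|\hat\nabla\tau|^2}\Big|<2\hat\kappa^{1/2}.\label{test}
\end{equation}
Equivalently, $2N^2\kappa$ must exceed the squared norm of the trace--free part of $\nabla^2\tau$.

The leaves need only be asymptotically round. Suppose their support functions are $s+h_s$, with $h_s$ and $s\partial_sh_s$ bounded with all angular derivatives. Cut off $h_s$ at large $s$ by a fixed function of $\log s-\log s_2$. The normals turn at a rate $O(s^{-2})$ along the trajectories, so $\tau$ stays bounded in $C^2$ on the sphere of directions. The left side of (\ref{test}) is then $O(s^{-2})$ while the right side is of order $1/s$, and the inequality survives when $s_2$ is large.

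\emph{Convex shadows.} Use the parallel surfaces of any shadow with $\hat\kappa>0$. The same orders of magnitude show that (F) holds for all $\tau$ in a $C^2$ neighbourhood of the constants, and this neighbourhood depends only on the shadow. For a cut $t=\tau$ of the static unit cylinder ${\mathbb R}\times S^2$, concentric spheres give the sufficient condition
\[
|\hat\Delta\tau|+\frac{|\hat\nabla^2\tau(\hat\nabla\tau,\hat\nabla\tau)|}{1-|\hat\nabla\tau|^2}<2 .
\]

\emph{A round boundary and an arbitrary observer.} The shadow of a round sphere of radius $r$ is a spheroid with semi--axes $r$, $r$, $(r^2+d^2)^{1/2}$, and $\tau=d\cos\vartheta$, where $d$ depends on $T$. Use the confocal spheroids. On each of them $\sigma$ is round and $\nabla^2\tau$ is pure trace. So (F) holds for every $T$, however strongly boosted.

For the Schwarzschild region between the horizon and radius $r>2M$, with $M$ now the mass and $T$ at rest, the two energies are
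\[
H-H_0=r\big(1-\sqrt{1-2M/r}\,\big),\qquad -P\cdot T=-\tfrac12r\log(1-2M/r).
\]
Both tend to $M$ as $r\to\infty$.

\emph{A state which is not admissible.} Choose a symmetric tensor $\Theta_0$ on the unit sphere whose trace is positive except at one point $x_0$, where it vanishes. Choose $\tau_1$ harmonic near $x_0$, with $\Theta_0(\hat\nabla\tau_1,\hat\nabla\tau_1)=4$ at $x_0$. Put $\tau=\delta\tau_1$.

Perturb a hemisphere of the unit $S^3$ by $O(\epsilon)$, so that its boundary stays round and acquires the second fundamental form $\epsilon(\Theta_0-\delta^2\hat\sigma)$. Its product with a time axis satisfies the dominant energy condition for small $\epsilon$, because the Einstein static universe satisfies it strictly. On the cut $t=\tau$ of the boundary,
\[
k=\epsilon\big[\operatorname{tr}\Theta_0-2\delta^2+\delta^2\Theta_0(\hat\nabla\tau_1,\hat\nabla\tau_1)+O(\delta^4)\big].
\]
Meanwhile $\ell$ is $O(\delta)$ everywhere and $O(\delta^3)$ near $x_0$. For $\delta$ small enough, $k>|\ell|$ and (F) holds, so Theorem \ref{T2} applies.

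On any spacelike hypersurface spanning the cut, the unique smooth solution of Jang's equation with boundary value $\tau$ is $t$ itself. Its generalized mean curvature is $N$ times the mean curvature of the perturbed equator. At $x_0$ this equals $-2N\epsilon\delta^2<0$, so the admissibility condition of Ref.~\cite{WY} fails.

\section{Conclusions}

For flat ground states with a spherical boundary, the quasilocal dominant energy condition does not depend on linearization. It holds exactly, and without convexity, for the four--momentum (\ref{P}). Under the condition (F) on the boundary geometry, the Hamiltonian itself has flat spacetime as its minimum among all states, and only flat states attain that minimum. Whether (F) can be weakened to convexity of the shadow remains open.

\end{document}
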